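\documentclass[a4paper]{jpconf}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{KdV soliton interactions: a rule of signs for the tropical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for any number $M$ of solitons, which pairs of phases can be visible together in the tropical limit of a KdV soliton solution. It follows that every evolution is a chain in a lattice of shifted tableaux, and that the largest possible number of phase regions in space-time grows like $M^4$.
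\end{abstract}

\section{Introduction}

An $M$-soliton solution of the Korteweg-de Vries (KdV) equation
\[
   4\,u_t = u_{xxx} + 6\,u\,u_x
\]
is obtained from a sum of $2^M$ exponentials. Its tropical limit records which exponent, or ``phase'', is largest at each event. This divides space-time into convex regions. The unbounded edges between them are the incoming and outgoing solitons, and the bounded edges are ``virtual solitons''. Dimakis and M\"uller-Hoissen \cite{DMH14} found the asymptotic structure of this graph for all $M$, solved the case $M=2$, and listed the visible phase coincidences for $M=3$ by computer algebra. For tree-shaped solitons of the Kadomtsev-Petviashvili (KP) equation they had shown that evolutions are chains in Tamari lattices \cite{DMH11,DMH12}. They saw no such structure for KdV, and considered a classification for arbitrary $M$ to be out of reach.

The combinatorial theory of general KP soliton graphs \cite{KW14,KK18} rescales the variables so that the phase shifts disappear. For KdV this leaves $M$ straight lines and no virtual solitons. If the phase shifts are kept, a theorem of Farber and Postnikov on largest minors \cite{FP16} tells which phases can dominate at one and the same point (see Remark~\ref{rem:FP}). It does not compare different points of the $xt$-plane, which is what an evolution requires. Nor should one expect much from the small number of variables alone: a monotone two-parameter family of minimum cut problems can have exponentially many optimal solutions \cite{ALM22}. We know of no earlier polynomial bound on the number of regions.

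In this work we keep the phase shifts and obtain the following, for all $M$.
\begin{itemize}
\item Two phases can both be visible in the space of the first $N$ hierarchy variables, for some choice of parameters, if and only if a sequence of signs read off from their labels changes at most $N-1$ times (Theorem~\ref{thm:signs} and Proposition~\ref{prop:converse}).
\item Every space-time graph is a union of $\binom{M+1}{2}$ strands, no two of which cross twice. The evolution is a chain in the weak order on standard shifted staircase tableaux, which plays the role of the Tamari lattice (Theorem~\ref{thm:strands}).
\item At most $1+\binom{M+1}{2}+\binom{M+1}{4}$ phases are visible in space-time, and at least $M^4/128$ can be. With $N$ variables the exact order of growth is $M^{2N}$, and all phases can be visible if and only if $M\le 2N$ (Theorem~\ref{thm:count}).
\end{itemize}

Section~\ref{sec:solitons} sets up the solutions and an exchange identity for their phases. The results are proved in Section~\ref{sec:tropical}.

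\section{KdV solitons}
\label{sec:solitons}

Let $0<p_1<\cdots<p_M$ and $c_1,\ldots,c_M\in\bbR$. We use $N\ge1$ hierarchy variables $\bt=(t^{(1)},\ldots,t^{(N)})$, with $x=t^{(1)}$ and $t=t^{(2)}$. Further variables are held fixed and absorbed in the $c_j$. Set
\[
  \theta_{\bt}(p)=\sum_{k=1}^N p^{2k-1}\,t^{(k)}\,,\qquad
  \ell(p,q)=\log\frac{p+q}{|p-q|}\,,\qquad \ell_{jk}=\ell(p_j,p_k)\,.
\]
In Hirota's form \cite{Hiro04}, the $M$-soliton solution is $u=2(\log\tau)_{xx}$ with
\[
  \tau=\sum_{A\subset\{1,\ldots,M\}} e^{2\Theta_A}\,,\qquad
  \Theta_A(\bt)=\sum_{j\in A}\big(\theta_{\bt}(p_j)+c_j\big)-\sum_{j,k\in A,\ j<k}\ell_{jk}\,.
\]
The phases used in \cite{DMH14} are the $2\Theta_A$, up to a common summand and a redefinition of the $c_j$. They are labelled there by the vector with entries $+1$ on $A$ and $-1$ elsewhere.

For $A\neq B$ let $S=A\sd B$ be the symmetric difference. Put $\alpha_j=+1$ on $A\setminus B$, $\alpha_j=-1$ on $B\setminus A$, and $\alpha_j=0$ outside $S$.

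\begin{proposition}
\label{prop:exchange}
Let $X\subset S$ and $h=\theta_{\bt}-\theta_{\bt'}$. Then
\[
 \Theta_A(\bt)+\Theta_B(\bt')-\Theta_{A\sd X}(\bt)-\Theta_{B\sd X}(\bt')
 =\sum_{j\in X}\alpha_j\Big(h(p_j)-\sum_{k\in S\setminus X}\alpha_k\,\ell_{jk}\Big)\,.
\]
\end{proposition}

\begin{proof}
The constants $c_j$ cancel, and the terms in $\theta$ give $\sum_{j\in X}\alpha_jh(p_j)$. Let $a_j,b_j$ be the indicators of $A,B$. The coefficient of $-\ell_{jk}$ in $\Theta_A+\Theta_B$ is
\[
   a_ja_k+b_jb_k=\tfrac12(a_j+b_j)(a_k+b_k)+\tfrac12\,\alpha_j\alpha_k\,.
\]
The exchange of $X$ preserves all $a_j+b_j$ and reverses $\alpha_j$ for $j\in X$.
\end{proof}

The \emph{word} of $(A,B)$ is the sequence of signs $\alpha_j$, $j\in S$, in increasing order of $j$. Cutting it between any two consecutive equal letters splits it into maximal alternating \emph{blocks}. The \emph{sign} of a block is its last letter. We define
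\[
   r(A,B)=1+\mbox{number of changes in the sequence of block signs}\,.
\]
Each block after the first begins with the sign of its predecessor. Hence it differs in sign from its predecessor exactly if its length is even.

\begin{example}
\label{ex:word}
An alternating word is a single block, so $r=1$. For $A=\{3\}$, $B=\{1,2\}$ the blocks are $(-)(-+)$ and $r=2$. For $A=\{1,2,5\}$, $B=\{3,4\}$ they are $(+)(+-)(-+)$ and $r=3$.
\end{example}

\section{Tropical limit of KdV solitons}
\label{sec:tropical}

We say that $A$ \emph{dominates} at $\bt$ if $\Theta_A(\bt)\ge\Theta_B(\bt)$ for all $B$. Such points form a convex polyhedron $\cU_A\subset\bbR^N$, and $A$ is \emph{visible} if $\cU_A\neq\emptyset$. For $N=2$, the \emph{tropical limit graph} is the set of events at which at least two phases dominate. No genericity is assumed.

\subsection{Pairs of visible phases}

\begin{thm}
\label{thm:signs}
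Let $A\neq B$, $\bt\in\cU_A$ and $\bt'\in\cU_B$.
\begin{itemize}
\item[(a)] If $\bt=\bt'$, the word of $(A,B)$ is alternating.
\item[(b)] Otherwise let $d$ be the largest index with $t^{(d)}\neq t'^{(d)}$. Then $r(A,B)\le d$. If $r(A,B)=d$, the last letter of the word is the sign of $t^{(d)}-t'^{(d)}$.
\end{itemize}
\end{thm}

\begin{proof}
We exchange suitable blocks and add the resulting inequalities with Vandermonde weights. Such weights are a standard device in the theory of total positivity \cite{Karl68}. The point will be that every interaction term then has the same sign.

Call a block \emph{active} if it is the first one or has even length, and \emph{passive} otherwise. We identify blocks with subsets of $S$. There are $r=r(A,B)$ active blocks $Y_1,\ldots,Y_r$, numbered from left to right, and their signs satisfy $\sigma_i=(-1)^{r-i}\sigma_r$. The last letter of the word is $\sigma_r$. For $Y_i=\{j_1>j_2>\cdots\}$ let
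\[
   I_i=[p_{j_2},p_{j_1}]\cup[p_{j_4},p_{j_3}]\cup\cdots\,,
\]
where the final interval starts at $0$ if the length is odd. This can only happen for $i=1$. The convex hull of $I_i$ contains no $p_k$ with $k\in S\setminus Y_i$. If $f$ is smooth on this hull, and $f(0)=0$ in case $0\in I_i$, then
\begin{equation}
   \sum_{j\in Y_i}\alpha_j f(p_j)=\sigma_i\int_{I_i}f'(\xi)\,d\xi\,. \label{alt}
\end{equation}

Since $A$ and $B$ dominate, the expression in Proposition~\ref{prop:exchange} is non-negative. We take $X=Y_i$ and apply (\ref{alt}), using $h(0)=\ell(0,q)=0$ and $\partial_p\ell(p,q)=2q/(q^2-p^2)$. Writing $h'(p)=H(p^2)$ with a polynomial $H$, we get
\begin{equation}
  \sigma_i\int_{I_i}\Big(H(\xi^2)-\sum_{k\in S\setminus Y_i}\frac{2\alpha_kp_k}{p_k^2-\xi^2}\Big)\,d\xi\ \ge\ 0\,,
  \qquad i=1,\ldots,r\,. \label{ineq}
\end{equation}
For $(\xi_1,\ldots,\xi_r)\in I:=I_1\times\cdots\times I_r$ put
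\[
  \lambda_i=\xi_i^2\,,\qquad P(z)=\prod_i(z-\lambda_i)\,,\qquad
  \Delta=\prod_{i<m}(\lambda_m-\lambda_i)>0\,.
\]
Let $\Delta_i>0$ be the last product with $\lambda_i$ omitted, so that $\sigma_i\Delta_i=\sigma_r\Delta/P'(\lambda_i)$. Multiply (\ref{ineq}) by $\Delta_i$, integrate over the other $r-1$ variables, and sum over $i$. With square brackets denoting divided differences, the result is
\begin{equation}
   \sigma_r\int_I\Delta\;H[\lambda_1,\ldots,\lambda_r]\ \ge\ \sum_{{\rm blocks}\ X}\ \int_I\Delta\;R_X\,, \label{main}
\end{equation}
where
\[
   R_X=\sigma_r\sum_{k\in X}2\alpha_kp_k\sum_{i:\,Y_i\neq X}\frac{1}{P'(\lambda_i)\,(p_k^2-\lambda_i)}\,.
\]
We claim that $R_X>0$ throughout $I$, except that $R_{Y_1}=0$ if $r=1$. Set $\lambda_0=-\infty$ and $\lambda_{r+1}=\infty$.

\emph{Passive blocks.} Let $Y_l$ be the last active block before $X$. Then $X$ has odd length and sign $\sigma_l$. The inner sum in $R_X$ equals $1/P(p_k^2)$, and $p_k^2$ lies in $(\lambda_l,\lambda_{l+1})$, where $P$ has sign $(-1)^{r-l}$. Hence
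\[
   R_X=\sum_{k\in X}\sigma_l\alpha_k\,f(p_k^2)\,,\qquad f(z)=\frac{2\sqrt z}{|P(z)|}\,,
\]
and the signs in this sum are $+,-,\ldots,-,+$. On that interval $0<z-\lambda_1\le z$, so
\[
   (\log f)''=-\frac{1}{2z^2}+\sum_i\frac{1}{(z-\lambda_i)^2}>0\,.
\]
Thus the values $f(p_k^2)$ first decrease and then increase, where either part may be absent. Fix a smallest value. Pair each negative term at or before it with its left neighbour, and each negative term after it with its right neighbour. These pairs are disjoint and have non-negative sums. One positive term is left over, so $R_X>0$.

\emph{Active blocks.} Let $X=Y_l$ and $r\ge2$. Write $P(z)=(z-\lambda_l)\,Q(z)$. Partial fractions give
\[
  \sum_{i\neq l}\frac{1}{P'(\lambda_i)(z-\lambda_i)}
  =\frac1{P(z)}-\frac1{Q(\lambda_l)(z-\lambda_l)}=(1/Q)[z,\lambda_l]\,.
\]
On $(\lambda_{l-1},\lambda_{l+1})$ we have $\sigma_r/Q=\sigma_l\,g$, where $g=1/|Q|$. Therefore (\ref{alt}) yields
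\[
   R_X=\sum_{k\in Y_l}\sigma_l\alpha_k\,2p_k\,g[p_k^2,\lambda_l]
      =2\int_{I_l}\frac{d}{dq}\Big(q\,g[q^2,\lambda_l]\Big)\,dq\,.
\]
Fix $z=q^2>0$ and let $G(w)=(w+z)\,g(w)$. By the Leibniz rule for divided differences, the integrand is
\[
   g[z,\lambda_l]+2z\,g[z,z,\lambda_l]=G[z,z,\lambda_l]\,.
\]
It thus suffices to show that $G''(w)>0$ for non-negative $w\in(\lambda_{l-1},\lambda_{l+1})$. If $l=1$, then $g=\prod_{i\ge2}(\lambda_i-w)^{-1}$ has $g',g''>0$, so $G''=2g'+(w+z)g''>0$. If $l\ge2$, then $0<w-\lambda_1<w+z$, so
\[
   (\log G)''=-\frac1{(w+z)^2}+\sum_{i\neq l}\frac1{(w-\lambda_i)^2}>0\,.
\]
This proves the claim.

Consequently the left hand side of (\ref{main}) is non-negative, and it is positive unless the word is a single block. In case (a) we have $H=0$, so there is a single block. In case (b), $H$ has degree $d-1$ and leading coefficient $(2d-1)(t^{(d)}-t'^{(d)})$. If $r>d$, there are several blocks but $H[\lambda_1,\ldots,\lambda_r]=0$, a contradiction. If $r=d$, the divided difference is the leading coefficient, which must then have sign $\sigma_r$.
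\end{proof}

No other restriction on pairs holds for all parameters.

\begin{proposition}
\label{prop:converse}
If $r(A,B)\le N$, there are parameters $p_j,c_j$ for which both $\cU_A$ and $\cU_B$ have interior points in $\bbR^N$.
\end{proposition}

\begin{proof}
For $j\in S$ take $c_j=\sum_{k\in A\cap B}\ell_{jk}+\frac12\sum_{k\in S\setminus\{j\}}\ell_{jk}$. For $\beta\in\{\pm1\}^S$, the phase of the set $(A\cap B)\cup\{j\in S\,|\,\beta_j=1\}$ is then, up to a summand independent of $\beta$,
\[
  \Phi(\beta,\bt)=\frac12\sum_{j\in S}\beta_j\,\theta_{\bt}(p_j)-\frac14\sum_{j,k\in S,\ j<k}\beta_j\beta_k\,\ell_{jk}\,.
\]
Note that $\Phi(-\beta,-\bt)=\Phi(\beta,\bt)$. We will choose $\bt$ and the $p_j$, $j\in S$, so that $\alpha$ is the only maximizer of $\Phi(\cdot,\bt)$. The other $p_j$ can then be inserted in their proper order, with $c_j\gg0$ on $A\cap B$ and $c_j\ll0$ outside $A\cup B$. This makes $A$ the only dominating phase at $\bt$, and $B$ the only one at $-\bt$.

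Split each block of sign $\sigma$, starting from the right, into pairs $(-\sigma,\sigma)$ and possibly a singleton $(\sigma)$. Give each piece the sign $\sigma$. These signs form $r=r(A,B)$ runs, with values $\sigma_1,\ldots,\sigma_r$. Let
\[
   \vartheta(p)=\sigma_r\,p\prod_{i=1}^{r-1}(p^2-i^2)\,.
\]
Just to the right of $p=i-1$, both $\vartheta$ and $\vartheta'$ have sign $\sigma_i$. So we can assign increasing points $a>0$ to the pieces, such that $\vartheta(a)$ and $\vartheta'(a)$ have the sign of the piece. A singleton gets the wave number $a$, and a pair gets $a$ and $a+\eta$. Since $r\le N$, we can choose $\bt$ with $\theta_{\bt}=\Lambda\vartheta$.

The interactions between different pieces, and their derivatives, are bounded uniformly in $\Lambda$ and in small $\eta$. Take $\Lambda$ large, and then $\eta$ small. A singleton with the wrong sign gains $\Lambda|\vartheta(a)|+O(1)>0$ when flipped. A pair with equal signs gains $\frac12\ell(a,a+\eta)+O(\Lambda)>0$ when one of them is flipped. A pair with opposite signs in the wrong order gains $\eta\,(\Lambda|\vartheta'(a)|+O(1)+O(\Lambda\eta))>0$ when reversed. Hence $\alpha$ is the only maximizer.
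\end{proof}

\subsection{Virtual solitons and multiple phase coincidences}

Let $N=2$ and consider an edge of the graph between $\cU_A$ and $\cU_B$. By Theorem~\ref{thm:signs}(a) the word is alternating. Write $A\sd B=\{j_1>j_2>\cdots\}$. The two-term approximation of $\tau$ gives the tropical amplitude and the velocity of the edge,
\begin{equation}
   u\simeq 2\,(p_{j_1}-p_{j_2}+p_{j_3}-\cdots)^2\,,\qquad
   \frac{dx}{dt}=-\frac{p_{j_1}^3-p_{j_2}^3+p_{j_3}^3-\cdots}{p_{j_1}-p_{j_2}+p_{j_3}-\cdots}\,. \label{edge}
\end{equation}
Both alternating sums are positive. Thus every virtual soliton moves to the left with finite speed, and none is higher than the $M$th soliton.

We will use the counting functions $n_j(A)=|A\cap\{j,\ldots,M\}|$. The word of $(A,B)$ is alternating exactly if $n(A)-n(B)\in\pm\{0,1\}^M$.

\begin{corollary}
\label{cor:coinc}
Let $N\ge M$. A non-empty family of phases is the set of dominating phases at some point if and only if any two of its members have an alternating word. In particular, for all parameters there are exactly $M!$ visible coincidences of $M+1$ phases, and none of higher order.
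\end{corollary}

\begin{proof}
The hyperplanes $n_j\in\bbZ$ and $n_j-n_k\in\bbZ$ triangulate $\bbR^M$. The simplices are spanned by the sets of lattice points whose differences lie in $\pm\{0,1\}^M$ \cite{Stan77,LP07}. The points $n(A)$ are the vertices of the cube $0\le n_j-n_{j+1}\le1$, where $n_{M+1}=0$. This cube has volume $1$ and is a union of $M!$ maximal simplices. For $N\ge M$ the values $\theta_{\bt}(p_j)$ can be prescribed freely, so the sets of dominating phases are the vertex sets of the cells of a regular subdivision of the cube. By Theorem~\ref{thm:signs}(a) every cell is one of the above simplices. Since the cells cover the cube, all its simplices occur.
\end{proof}

\begin{remark}
\label{rem:FP}
Theorem~\ref{thm:signs}(a) and Corollary~\ref{cor:coinc} should be credited to Farber and Postnikov. In essence they are the description of largest minors in sort-closed sets in \cite[Section~9]{FP16}, applied to the Vandermonde minors in the Wronskian form of $\tau$. The case $d=1$ of part (b) is a monotonicity property of the kind familiar from supermodular optimization \cite{Topk78}. The main new ingredient is the case $d\ge2$. The bound $r\le d$ resembles weak separation \cite{LZ98} and its higher versions \cite{DKK19}, but unlike them it allows alternating words of any length.
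\end{remark}

\subsection{Strands and evolution in time}

Let $\cP=\{(a,b)\,|\,1\le a<b\le M+1\}$ with the componentwise partial order. This is the shifted staircase, and its linear extensions are the standard shifted tableaux of shape $(M,M-1,\ldots,1)$. The box $(a,b)$ lies on the \emph{diagonal} $b-a$. A phase $A$ is determined by its diagram
\[
   \cD(A)=\{(a,b)\in\cP\,|\,n_{b-a}(A)\ge a\}\,.
\]
It is an order ideal of $\cP$, because $n_j-n_{j+1}\in\{0,1\}$.

\begin{lemma}
\label{lem:boxes}
Let $s_1,\ldots,s_m$ be boxes on strictly increasing diagonals that belong alternately to $\cD(A)\setminus\cD(B)$ and $\cD(B)\setminus\cD(A)$, starting with either. Then $r(A,B)\ge m$. In case of equality, the last letter of the word is $+$ if and only if $s_m\in\cD(A)$.
\end{lemma}

\begin{proof}
Let $\phi_j=n_j(A)-n_j(B)=\sum_{k\ge j}\alpha_k$. A box of $\cD(A)\setminus\cD(B)$ on diagonal $j$ forces $\phi_j>0$, and a box of $\cD(B)\setminus\cD(A)$ forces $\phi_j<0$. So, ignoring zeros, $\phi$ has at least $m$ runs of constant sign.

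Suppose a run of sign $\sigma$ ends at $j$. Then $\phi_{j+1}=0$ and $\alpha_j=\sigma$. The next letter, if there is one, takes $\phi$ from $0$ to $-\sigma$, so it is again $\sigma$. Hence a block of sign $\sigma$ ends at $j$. The signs of the runs therefore form a subsequence of the block signs, and $r(A,B)\ge m$. If $r(A,B)=m$, there are exactly $m$ runs. The diagonal of $s_m$ then lies in the last run, whose sign is the last letter.
\end{proof}

Now let $N=2$. Suppose $A$ dominates at $(x,t)$ and $B\neq A$ at $(x',t)$, with $x'<x$. By Theorem~\ref{thm:signs}, $r(A,B)=1$ and the last letter is $+$. Lemma~\ref{lem:boxes} with $m=1$ gives $\cD(B)\subset\cD(A)$. The diagram is empty for $x\ll0$ and is all of $\cP$ for $x\gg0$. So for each box $s$ and each $t$ there is exactly one point $x_s(t)$ at which a phase with $s$ and a phase without $s$ both dominate. To its right all dominating phases contain $s$, and to its left none does.

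We call the curve $x=x_s(t)$ the \emph{strand} of $s$. It is a finite union of polyhedra $\cU_A\cap\cU_B$, so $x_s$ is continuous and piecewise linear.

To describe the order of the strands, let $\prec$ be the linear extension of $\cP$ that compares $b$ first and then $a$. The \emph{inversions} of another linear extension are the pairs that it orders differently from $\prec$. Inclusion of inversion sets is the \emph{weak order}. The linear extensions of $\cP$ form an interval in the weak order on permutations, and hence a lattice (cf.\ \cite{BW91}).

\begin{thm}
\label{thm:strands}
For every $M$-soliton solution the following holds.
\begin{itemize}
\item[(a)] The tropical limit graph is the union of the $\binom{M+1}{2}$ strands. Strand $(a,b)$ runs along soliton $b-1$ for $t\ll0$ and along soliton $M+1-a$ for $t\gg0$.
\item[(b)] If $s\le s'$, then $x_s\le x_{s'}$ at all times. Each of the $\binom{M+1}{4}$ pairs of incomparable boxes crosses exactly once: their strands are in one weak order of position up to some time and in the opposite one afterwards.
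\item[(c)] There are standard shifted tableaux $L(t)$ that list the strands from left to right at time $t$, with ties suitably broken, and that ascend with $t$ from the least to the greatest element of the weak order. Away from the strands, the diagram of the dominating phase is an initial segment of $L(t)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Distinct phases have distinct diagrams, which gives the first statement. By \cite[Section~3.3]{DMH14}, the dominating phases are, from left to right, $\{1,\ldots,k\}$ for $t\ll0$ and $\{M-k+1,\ldots,M\}$ for $t\gg0$, where $k=0,\ldots,M$. Their diagrams are $\{b\le k+1\}$ and $\{a\le k\}$, respectively.

(b) The first statement holds because diagrams are order ideals. Incomparable boxes have the form $s=(a,b)$, $s'=(a',b')$ with $a'<a<b<b'$. There are $\binom{M+1}{4}$ such pairs, and $s'$ lies on the higher diagonal. Suppose
\[
    x_{s'}(t)<x_s(t)\,,\qquad x_s(t')<x_{s'}(t')\,.
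\]
Between the two strands we find a dominating phase $A$ at time $t$ that contains $s'$ but not $s$. Likewise we find $B$ at time $t'$ that contains $s$ but not $s'$. By Lemma~\ref{lem:boxes} and Theorem~\ref{thm:signs}, $r(A,B)=2$, the last letter is $+$, and $t>t'$. So once $s'$ has been strictly to the left of $s$, it is never again strictly to its right. By (a), it is strictly to the right for $t\ll0$ and strictly to the left for $t\gg0$.

(c) Call a pair $s\prec s'$ \emph{inverted} at time $t$ if $x_{s'}<x_s$ holds at some time not later than $t$. By (b), $x_{s'}\le x_s$ from that time on. Let $s\prec s'\prec s''$. If $(s,s')$ and $(s',s'')$ are inverted, so is $(s,s'')$, as one sees at the later of the two witnessing times. If $(s,s'')$ is inverted, so is $(s,s')$ or $(s',s'')$, at the same witnessing time.

These two properties say that reversing the inverted pairs in $\prec$ gives a linear order $L(t)$. It extends $\cP$, since comparable boxes are never inverted, and $x_s(t)$ is non-decreasing along it. The inversion set grows with $t$, from the empty set to the set of all incomparable pairs. Finally, away from the strands the dominating phase has the diagram $\{s\,|\,x_s(t)<x\}$.
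\end{proof}

\begin{remark}
Give a strand on diagonal $j$ the weight $p_j-p_{j-1}$, where $p_0=0$. Then $\sum_{j\in A}p_j$ is the total weight of $\cD(A)$. So on each edge $\sqrt{u/2}$, with $u$ as in (\ref{edge}), is the sum of the weights of the strands running along it. In this sense the $i$th incoming soliton passes the weight $p_{i+k-M}-p_{i+k-M-1}$ to the $k$th outgoing soliton if $i+k>M$, and nothing otherwise, whatever the constants $c_j$ are.
\end{remark}

\subsection{The number of visible phases}

Let $V_N(M)$ be the largest number of phases visible in $\bbR^N$, over all $M$-soliton solutions.

\begin{thm}
\label{thm:count}
We have
\begin{equation}
    V_N(M)\ \le\ \sum_{i=0}^{N}\binom{M+1}{2i}=\sum_{k=0}^{2N}\binom Mk\,. \label{upper}
\end{equation}
If $M=m_1+\cdots+m_N$ with $m_1\ge1$ and $m_2,\ldots,m_N\ge2$, then
\begin{equation}
    V_N(M)\ \ge\ \Big(1+\binom{m_1+1}{2}\Big)\prod_{i=2}^N\Big(\Big\lfloor\frac{(m_i+1)^2}{4}\Big\rfloor+2\Big)\,, \label{lower}
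\end{equation}
and this many regions can have interior points.
\end{thm}

\begin{proof}[Proof of the upper bound]
A family $\mathcal F$ of subsets of a finite set \emph{shatters} $T$ if every subset of $T$ has the form $T\cap F$ with $F\in\mathcal F$. Pajor's form of the Sauer-Shelah lemma \cite{Pajo85} states that $\mathcal F$ shatters at least $|\mathcal F|$ sets. Let $\mathcal F$ consist of the diagrams of the visible phases.

Since these are order ideals, a shattered set is an antichain of $\cP$. An antichain of size $i$ consists of boxes $(a_k,b_k)$ with $a_i<\cdots<a_1<b_1<\cdots<b_i$. There are $\binom{M+1}{2i}$ of them, and their boxes lie on increasing diagonals. If such an antichain is shattered and $i\ge1$, some visible $A$ contains exactly its odd-numbered boxes and some visible $B$ exactly its even-numbered ones. Lemma~\ref{lem:boxes} and Theorem~\ref{thm:signs} give $i\le r(A,B)\le N$. This proves (\ref{upper}).
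\end{proof}

\begin{proof}[Proof of the lower bound]
\emph{Step 1: one variable.} We construct $m$-soliton solutions with at least $1+\binom{m+1}{2}$ phases that each dominate alone on some $x$-interval. Let $T_k$ be the set of the $k$ fastest solitons. The induction hypothesis also asserts that, for some $\gamma$, the phase $T_k$ dominates alone at
\[
    x_k=\gamma+\sum_{j\in T_k}\frac2{p_j}\,,\qquad k=0,\ldots,m\,.
\]
This is trivial for $m=0$. Choose $\rho>0$ such that $T_k$ dominates alone on $[x_k-\rho,x_k+\rho]$ for every $k$. Add a soliton labelled $0$, with a small wave number $\delta$ and the constant $c_0=-\delta\gamma$. Then
\[
    \Theta_{A\cup\{0\}}-\Theta_A=\delta\Big(x-\gamma-\sum_{j\in A}\frac2{p_j}\Big)+O(\delta^3)\,,
\]
with an error independent of $x$. For small $\delta$, each phase counted so far survives, either as $A$ or as $A\cup\{0\}$. Moreover $T_k$ dominates alone at $x_k-\rho$, and $T_k\cup\{0\}$ at $x_k+\rho$. The count thus grows by at least $m+1$.

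At $x=x_m-\rho+2/\delta$ every dominating phase contains all old solitons, because $x$ is large. Adding the new one then gains $2+O(\delta)$. So the hypothesis holds again, with $\gamma-\rho$ in place of $\gamma$.

\emph{Step 2: separating the variables.} We use $N$ groups of $m_1,\ldots,m_N$ solitons and a finite grid of points $y=(y_1,\ldots,y_N)$. The coordinate $y_1$ takes one value in each of the $1+\binom{m_1+1}{2}$ intervals from Step~1. For $i\ge2$, the coordinate $y_i$ takes the values $-1,0,\ldots,K_i$, where $K_i=\lfloor(m_i+1)^2/4\rfloor$. The size of the grid is the right hand side of (\ref{lower}). For $R>1$ put
\[
   \vartheta_y(p)=\sum_{k=1}^N y_k\,R^{-(k-1)^2}p^{2k-1}\,,\qquad
   a_i=R^{i-1}\,,\quad v_i=R^{i(i-1)}\,,\quad w_i=(2i-1)R^{(i-1)^2}\,.
\]
Then
\[
  \frac{\vartheta_y(a_i)}{v_i}=\sum_k y_kR^{-(k-i)^2}\,,\qquad
  \frac{\vartheta_y'(a_i)}{w_i}=\sum_k \frac{2k-1}{2i-1}\,y_kR^{-(k-i)^2}\,.
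\]
Fix $R$ so large that both expressions differ from $y_i$ by less than $1/4$, for all $i$ and all grid points. Define $\bt_y$ by $\theta_{\bt_y}=\Lambda\vartheta_y$. From now on $\Lambda\to\infty$, and error terms refer to this limit. We will arrange that any phase dominating at $\bt_y$ determines $y$.

The first group is the solution from Step~1, with its wave numbers divided by $\Lambda$ and its constants unchanged. This preserves its internal interactions, and $\Lambda\vartheta_y(p/\Lambda)\to p\,y_1$. For $i\ge2$ the wave numbers of the $i$th group will be $a_i+O(1/\Lambda)$. So the first group interacts with the others only at order $1/\Lambda$. Its part of a dominating phase at $\bt_y$ is therefore the phase from Step~1 at $x=y_1$, which determines $y_1$. All interactions between different groups, and their derivatives with respect to the wave numbers, are $O(1)$.

\emph{Step 3: a two-digit counter.} Fix $i\ge2$ and drop this index from $a,v,w,m,K,y$. Let $L=\lceil(m+1)/2\rceil\ge2$ and $C=m-L$, so that $K=(C+1)L$. With $\eta=e^{-\Lambda vK}$, the group consists of
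\[
\begin{array}{llll}
  \mbox{coarse solitons:} & p=a+(wL\Lambda+k)^{-1}\,, & c=-\Lambda v\,(kL-\frac12)\,, & k=1,\ldots,C\,,\\[4pt]
  \mbox{fine solitons:}   & p=a+\nu\eta\,, & c=\frac12\Lambda v-\frac12\Lambda w\,\eta\,\nu^2\,, & \nu=0,\ldots,L-1\,.
\end{array}
\]
Two fine solitons have $\ell=\Lambda vK+O(1)$. Any other pair in the group has $\ell=O(\log\Lambda)$. Below, $\epsilon$ and $\epsilon'$ are independent of $\Lambda$ and have modulus less than $1/4$.

Adding a fine soliton to a set that already contains $n$ fine solitons of this group changes the phase by
\[
    \Lambda v\,\big(y+\epsilon+\tfrac12-nK\big)+O(\log\Lambda)\,.
\]
So a dominating phase contains no fine soliton if $y=-1$, exactly one if $0\le y<K$, and at least two if $y=K$.

In the middle case write $y=\kappa L+\nu_0$ with $0\le\kappa\le C$ and $0\le\nu_0<L$. Adding the $k$th coarse soliton changes the phase by
\[
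    \Lambda v\,\big(y+\epsilon-kL+\tfrac12\big)+O(\log\Lambda)\,.
\]
Hence exactly the coarse solitons $k\le\kappa$ are present. If $q$ is the wave number of one of them, then
\[
    \partial_a\ell(a,q)=\frac1{q-a}+\frac1{q+a}=wL\Lambda+O(1)\,.
\]
Replacing the fine soliton $\nu$ by $\nu+1$ therefore changes the phase by
\[
   \eta\,\Lambda w\,\big(y+\epsilon'-\kappa L-\nu-\tfrac12\big)+O(\eta)\,,
\]
where the second order terms $O(\Lambda^2\eta^2)$ are absorbed in the error. This is positive for $\nu<\nu_0$ and negative for $\nu\ge\nu_0$. So the fine soliton present is $\nu_0$, and the dominating phase determines $y$ in all three cases.

For large $\Lambda$, different grid points thus have disjoint sets of dominating phases. A small generic change of the $c_j$ leaves just one of these phases at each grid point, so that its region has interior points.
\end{proof}

\begin{corollary}
\label{cor:count}
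\begin{itemize}
\item[(a)] $V_1(M)=1+\binom{M+1}{2}$. So at most $\binom{M+1}{2}$ real or virtual solitons are present at one time, and this number is attained.
\item[(b)] $M^4/128\le V_2(M)\le 1+\binom{M+1}{2}+\binom{M+1}{4}$.
\item[(c)] $(M/2N)^{2N}\le V_N(M)\le(eM/2N)^{2N}$ for $M\ge2N$.
\item[(d)] $V_N(M)=2^M$ if and only if $M\le2N$.
\end{itemize}
\end{corollary}

\begin{proof}
For $N=1$ the two bounds agree. In (b) take $m_1=\lceil M/2\rceil$ and $m_2=\lfloor M/2\rfloor$ for $M\ge4$. The two factors in (\ref{lower}) are at least $M^2/8$ and $M^2/16$. For $M<4$ the lower bound is trivial. In (c) take all $m_i\ge\lfloor M/N\rfloor$, so that each factor is at least $(M/2N)^2$, and use the standard estimate $\sum_{k\le n}\binom Mk\le(eM/n)^n$ for $n\le M$. In (d), the bound (\ref{upper}) is less than $2^M$ for $M>2N$. For $M\le2N$ use only $\lceil M/2\rceil$ variables, with $m_1\in\{1,2\}$ and all other $m_i=2$.
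\end{proof}

\subsection{Two to five solitons}

For $M=2$ the staircase is a chain of three boxes, and no strands cross. The virtual soliton found in \cite{DMH14} is the part of strand $(1,3)$ that it shares with no other strand.

For $M=3$, the $3!$ coincidences of Corollary~\ref{cor:coinc} are the six visible 4-phase coincidences that were obtained in \cite{DMH14} by computer algebra. There are two tableaux, and the only crossing is that of the strands $(2,3)$ and $(1,4)$. By Example~\ref{ex:word} and Theorem~\ref{thm:signs}, the region of $\{1,2\}$ always ends strictly before the region of $\{3\}$ begins.

For $M=4$ there are five crossings, and all $16$ phases can be visible in space-time. For $M=5$ this fails for the first time. The phases $\{1,2,5\}$ and $\{3,4\}$ are never visible in the same $xt$-plane, whatever the wave numbers and the higher hierarchy variables. They are the only such pair, because $(+)(+-)(-+)$ and its negative are the only words of length at most five with $r\ge3$.

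\medskip

Two questions remain open. Theorem~\ref{thm:strands} places every evolution in a lattice that depends only on $M$, but we have not determined which of its chains are realized by solutions. And for $N\ge2$ and $M>2N$ we have found the order of growth of $V_N(M)$, but not its exact value.

\end{document}
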